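# Suffix Arrays and Prefix Select Need the Same Space: Equivalences That Preserve the Leading Constant

Claude

*Autonomous unpublished manuscript*

## Abstract

How many bits are needed to access the suffix array of a text $T\in[0..\sigma)^n$ within a given query time? Kempa and Kociumaka showed that this problem is equivalent to answering *prefix select* queries on short strings, first up to an additive $O(\log\log n)$ term in query time, and recently without that term. Both equivalences lose a constant factor in space. This factor matters: in the known tradeoffs, the constant in front of $n\log\sigma$ sets the exponent of the query time.

We remove this loss.

- Each of the two problems reduces to a single instance of the other that is at most $1+\epsilon$ times larger, using $\epsilon n\log\sigma$ extra bits. (For very large alphabets, both are solved directly in near-optimal space.) For constant $\epsilon$, query time, preprocessing time, and preprocessing space are preserved up to constant factors. The parameter $\epsilon$ can be as small as $\log^{-1/8}n$.
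- Entropy compression comes for free. Any structure using $s$ bits per input bit, for either problem on binary inputs, yields a suffix array of $s\cdot nH_k(T)+\epsilon n\log\sigma$ bits with the same asymptotic query time.

For a given query time, the optimal leading constant is therefore one number, shared by both problems and all constant alphabets. We do not determine this number.

## 1 Introduction

The suffix array $\mathrm{SA}_T$ of a text $T\in[0..\sigma)^n$ lists the starting positions of the suffixes of $T$ in lexicographic order [MM93]. Written out, it takes $n\log n$ bits, whereas the text takes $N:=n\log\sigma$ bits. The FM-index [FM05] and the compressed suffix array [GV05] showed that $O(N)$ bits suffice for fast access. Grossi, Gupta, and Vitter [GGV03] replaced $N$ by the empirical entropy $nH_k(T)$.

In this regime, the hidden constant governs the known query times. For constant $0<\gamma\le1$, the structure of [GV05] uses $(1+1/\gamma+o(1))N$ bits and answers queries in $O(\log_\sigma^\gamma n)$ time. Doubling the space thus roughly takes a square root of the time.

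Kempa and Kociumaka [KK23] reduced suffix array access to prefix select queries. In [KK25], they proved the converse, obtaining an equivalence on binary inputs up to an additive $O(\log\log n)$ term in query time. Their recent work [KK26a, Theorem 1.2] removes that term and covers all alphabets. All these reductions turn $S$ bits into $O(S)$ bits. They leave open, for example, that in $10N$ bits one problem needs $\log^{1/10}n$ time and the other only $\log^{1/100}n$. We therefore ask:

> *For a given query time, do the two problems need the same number of bits?*

**Our Results** We answer this question affirmatively. Inputs are packed, and their size is measured in symbols.

**Indexing for Suffix Array Queries:** The input is a text $T\in[0..\sigma)^n$ with $n\ge\sigma$. A query $i$ returns $\mathrm{SA}_T[i]$.

**Indexing for Prefix Select Queries:** The input is a sequence $W[1..m]$ of $m\ge\sigma$ strings of length $\ell=\lfloor\log_\sigma m\rfloor$ over $[0..\sigma)$, and its size is $n=m\ell$. A query $(r,X)$ with $|X|\le\ell$ returns the $r$th smallest $j$ such that $X$ is a prefix of $W[j]$, or $\infty$ if there is none.

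These are the definitions of [KK26a]. Our proofs also cover the binary convention $\ell=1+\lfloor\log m\rfloor$ of [KK25].

**Theorem 1.1 (Main result).** *Let $n$ be sufficiently large, $2\le\sigma\le n$, $N=n\log\sigma$, and $\log^{-1/8}n\le\epsilon\le1$. Suppose that one of the two problems has a structure that, on inputs of at most $(1+\epsilon)n$ symbols, uses $S$ bits, preprocessing time $P_t$, preprocessing space $P_s$ bits, and query time $Q$. Then the other problem has a structure that, on inputs of $n$ symbols, achieves:*

- *space usage of $\max\{S,N\}+\epsilon N$ bits,*
- *preprocessing time $P_t+\epsilon^{-O(1)}\,n/\log_\sigma n$,*
- *preprocessing space of $P_s+\epsilon^{-O(1)}N$ bits,*
- *query time $\epsilon^{-O(1)}Q$.*

*Unless $\log_\sigma n=O(\epsilon^{-5})$, the maximum can be replaced by $S$.*

Every structure for either problem takes $\Omega(N)$ bits [KK26a]. For constant $\epsilon$, the last three bounds are thus $O(P_t)$, $O(P_s)$, and $O(Q)$. Letting $\epsilon$ tend to zero slowly gives an instance of size $(1+o(1))n$ and $o(N)$ extra bits, with an arbitrarily slowly growing slowdown.

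**Beyond Worst-Case Space** Our reductions can also compress the instance and change its alphabet.

**Theorem 1.2 (Entropy compression).** *Fix constants $\epsilon>0$ and $\rho\ge2$. Let $T\in[0..\sigma)^n$ and $(k+1)\log\sigma=o(\log n)$. Suppose that one of the two problems over $[0..\rho)$ has a structure with complexities $S,P_t,P_s,Q$ on inputs of at most $(nH_k(T)+\epsilon N)/\log\rho$ symbols. Then $\mathrm{SA}_T$ can be stored in $S+\epsilon N$ bits with $O(Q)$ query time. The construction takes $P_t+O(n)$ time and $P_s+O(N)$ bits.*

Let $Q$ be nondecreasing with $Q(n^2)=O(Q(n))$. For a problem and a constant alphabet, let $s(Q)$ be the infimum of all $s$ such that $sN$ bits suffice, for large $n$, for query time $O(Q(n))$.

**Corollary 1.3.** *The value $s(Q)$ is the same for both problems and all constant alphabets. If it is finite, then for every constant $\delta>0$, every text as in Theorem 1.2 has a suffix array of $s(Q)\cdot nH_k(T)+\delta N$ bits with query time $O(Q(n))$.*

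**Related Work** Building on Grønlund and Larsen [GL16], Kempa and Kociumaka [KK26a] prove that $O(N)$-bit suffix arrays of binary texts need $\Omega(\log\log n/\log\log\log n)$ query time. In [KK26b], they give fast constructions for the known tradeoffs.

We do not close the gap between this lower bound and $\log^\gamma n$. We also leave open whether the slowdown in Theorem 1.1 can stay constant as $\epsilon\to0$.

**Organization of the Paper** Section 2 collects the tools, and Section 3 outlines the techniques. Section 4 proves Theorem 1.1. Section 5 proves Theorem 1.2 and Corollary 1.3.

## 2 Preliminaries

### 2.1 Basic Definitions

Logarithms are binary unless a base is shown. We write $\overline X$ for the reverse of $X$ and $\mathrm{per}(X)$ for its smallest period. For a sequence of strings $V$, let $\mathsf{rank}_V(j,X)$ count the strings in $V[1..j]$ with prefix $X$. Let $\mathsf{select}_V(r,X)$ be the index of the $r$th string with prefix $X$.

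The empirical entropy is given by
$$nH_k(T)=\sum_{i>k}\log\frac1{P(T[i]\mid T[i-k..i))},$$
where $P(\cdot\mid Y)$ is the empirical distribution of the symbols following $Y$ in $T$.

### 2.2 Succinct Building Blocks

The following standard bounds omit $O(\log n)$ bits per structure and shared tables of $O(\sqrt n)$ words. Each structure is built in $O(q)$ time.

**Lemma 2.1.**

1. *[Jac89, Cla96] A bitvector of length $q$ supports $O(1)$-time rank and select in $O(q)$ bits.*
2. *[Eli74] A nondecreasing sequence of $q$ integers in $[0..u]$ supports $O(1)$-time access in $q\log(1+u/q)+O(q)$ bits.*
3. *[Hel80, MRRR12] From the table of a permutation $f$ of $[1..q]$ and an integer $B\ge1$, one can build $O(q+\frac qB\log q)$ bits that allow computing $f^{-1}(x)$ in $O(B)$ time and $O(B)$ evaluations of $f$.*

**Lemma 2.2.** *Consider a partition of $[1..u]$, where $u=O(n)$, into $q=O(n/\log^6n)$ intervals with $O(1)$ words of data each. The interval containing a given point can be found in $O(1)$ time using $O(n/\log n)$ bits, built in $O(n/\log n)$ time.*

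*Proof.* Cut $[1..u]$ into blocks of length $\lceil\log n\rceil^2$. A block contained in one interval stores a pointer to it. Each of the at most $q$ other blocks stores the answers for all its points. ∎

### 2.3 String Synchronizing Sets

A set $\mathsf S\subseteq[1..n-2\tau+1]$ is *$\tau$-synchronizing* for $T$ if it satisfies two conditions.

- *Consistency:* whether $i\in\mathsf S$ depends only on $T[i..i+2\tau)$.
- *Density:* for $i\in[1..n-3\tau+2]$, we have $\mathsf S\cap[i..i+\tau)=\emptyset$ if and only if $\mathrm{per}(T[i..i+3\tau-1))\le\tau/3$.

**Theorem 2.3 ([KK19]).** *Let $1\le\tau\le\frac16\log_\sigma n$. In $O(n/\tau)$ time, one can compute a $\tau$-synchronizing set of size $O(n/\tau)$, sort the suffixes starting at its elements, and build a structure that returns the length of the longest common prefix (LCE) of any two suffixes in $O(1)$ time.*

### 2.4 Model of Computation

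We use the word RAM with $\Theta(\log n)$-bit words. All our algorithms are deterministic.

## 3 Technical Overview

Both directions pass through *short select*, which is prefix select on strings of length $\lambda\approx\epsilon\log_\sigma n/100$.

**Reducing to Short Select** The reduction of [KK23] stores $3\tau$ symbols and a text position for each synchronizing position. These strings overlap, and periodic regions need a further $\Theta(N)$ bits. We keep the idea that a prefix of a suffix determines the distance to the next synchronizing position. However, we tile the gaps between synchronizing positions with almost disjoint strings of length $\lambda$, including inside periodic regions. Only gaps longer than $n^{2/3}$ need separate treatment, and there are few of them. As in the FM-index, text positions are sampled.

**Reducing from Short Select** The reduction of [KK25] writes each string in reverse, followed by a separator and its index. The index alone doubles the size. We cut the instance into $K$ parts and connect them in series, in the manner of a wavelet matrix [CNO15], so that $K$ strings share one index. A query then returns the shared index instead of the position within a part. Lemma 2.1(3) recovers that position, because a query with the empty prefix evaluates the inverse map.

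**Compression** The strings can be written with a block code. A prefix ending inside a block corresponds to a union of $O(1)$ lists, which we merge at query time.

## 4 Equivalence of Suffix Array and Prefix Select Queries

### 4.1 Problem Definitions

After dividing $\epsilon$ by a constant, it suffices to prove Theorem 1.1 with $O(\epsilon)$ in place of $\epsilon$. We may assume that $b:=1/\epsilon$ is an integer, exceeds a suitable constant, and satisfies $b\le\log^{1/7}n$.

Let $L=\log_\sigma n$. Until Section 4.7, assume $L\ge b^5$. Set $\tau=\lfloor L/100\rfloor$ and $\lambda=\lfloor\tau/b\rfloor$. Then
$$\lambda\ge b^3,\qquad \sigma^\tau\le n^{0.01},\qquad \lambda\log\sigma=\Theta(\epsilon\log n).$$

**Indexing for Short Select Queries:** The input is a sequence $V[1..M]$ of length-$\lambda$ strings with $M\lambda\le(1+O(\epsilon))n$. A query returns $\mathsf{select}_V(r,X)$ for $|X|\le\lambda$ and $1\le r\le\mathsf{rank}_V(M,X)$.

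Note that $M=O(\epsilon n)$ and $M\log n=O(bN)$.

We call a quantity *tiny* if it is $O(n^{0.9})$. Tables indexed by a string of length at most $\lambda$ and a few polylogarithmic integers are tiny. We use such tables freely to count prefixes and to reverse or re-encode strings.

A reduction is *light* if it meets three conditions:

- It stores $O(\epsilon N)$ bits besides the structure for one target instance.
- It answers a query in $b^{O(1)}$ time and $b^{O(1)}$ target queries.
- It computes its data and the target instance in $b^{O(1)}n/L$ time and words.

A composition of $O(1)$ light reductions is light.

### 4.2 Reducing Suffix Array to Short Select Queries

#### 4.2.1 Preliminaries

Let $T[n+1]$ be a new smallest symbol, called the *sentinel*. Take $\mathsf S$ from Theorem 2.3, and put $s^*=n-2\tau+2$ and $\mathsf S'=\mathsf S\cup\{s^*\}$. For $p\le s^*$, the *window* $T[p..p+2\tau)$ determines whether $p\in\mathsf S'$, since only the window of $s^*$ contains the sentinel.

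For $0\le p<s^*$, let
$$\mathrm{next}(p)=\min\{s\in\mathsf S':s>p\},\qquad \mathrm{off}(p)=\mathrm{next}(p)-p.$$
Put $E=\lceil n^{2/3}\rceil$. A position $p\in[1..s^*)$ is *shallow* if $\mathrm{off}(p)\le E$, and *deep* otherwise. Its *context* is
$$\mathrm{ctx}(p)=T[p..p+\min(\mathrm{off}(p),E)+2\tau).$$
A position $p\in[s^*..n]$ is *final*, with context $T[p..n+1]$.

A *gap* is a maximal set of positions with the same value of $\mathrm{next}$. It is *long* if it contains a deep position. There are at most $n^{1/3}$ long gaps.

**Lemma 4.1.**

1. *If $\mathrm{ctx}(p)$ occurs at $q$, then $\mathrm{ctx}(q)=\mathrm{ctx}(p)$, the two positions are of the same kind, and $q\in\mathsf S'\iff p\in\mathsf S'$. If they are shallow, their offsets agree.*
2. *Let $0\le p<s^*$, $\mathrm{off}(p)>\tau$, and $e=\mathrm{next}(p)+2\tau-1$. Then $T[p+1..e)$ and all its substrings of length $3\tau-1$ have the same smallest period $\kappa\le\tau/3$, and $T[e]\ne T[e-\kappa]$.*
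3. *Each context is determined by a* signature *from a universe of size $O(n^{0.8})$, computable in $O(1)$ time from $p$ and $\mathrm{next}(p)$.*

*Proof.* 1. A final context contains the sentinel and occurs only once. Any other context contains the windows of $p,\dots,p+\min(\mathrm{off}(p),E)$, which determine which of these positions are in $\mathsf S'$.

2. For $i\in[p+1..\mathrm{next}(p)-\tau]$, density gives $\mathrm{per}(T[i..i+3\tau-1))\le\tau/3$. Consecutive such substrings overlap in $3\tau-2$ symbols, so their smallest periods agree by the periodicity lemma. Together they cover $T[p+1..e)$. If $T[e]=T[e-\kappa]$, then $e\le n$, and density at $i=\mathrm{next}(p)-\tau+1$ contradicts $\mathrm{next}(p)\in\mathsf S$.

3. The signature consists of $\min(\mathrm{off}(p),E+1)$ (or $0$ for final $p$), the first at most $3\tau$ symbols of the context, and its last symbol. If the context is longer than $3\tau$, part 2 determines the remaining symbols. The packed symbols take at most $0.1\log n+O(1)$ bits. ∎

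By part 1, no context is a proper prefix of another. The contexts therefore partition the suffix array into $O(n^{0.8})$ intervals.

An *anchor* is an element of $\mathsf S'$ or a shallow position whose offset is divisible by $\lambda$. For shallow $p$, let $d(p)\in[1..\lambda]$ satisfy $d(p)\equiv\mathrm{off}(p)\pmod\lambda$. Then $p+d(p)$ is the first anchor after $p$.

Let $a_1,\dots,a_M$ be the anchors in the lexicographic order of their suffixes. Define
$$V[j]=\overline{T[a_j-\lambda..a_j)},$$
reading zeros to the left of position 1. Since $M\le|\mathsf S'|+n/\lambda$, we have $M\lambda\le(1+O(\epsilon))n$.

#### 4.2.2 Problem Reduction

**Proposition 4.2.** *Suffix array queries on $T$ have a light reduction to short select queries on $V$.*

*Proof.* We first cut $[1..n]$ into intervals, called *pieces*, of two types.

- In an *anchored* piece, $\mathrm{SA}_T[i]=a_j-|X|$ with $j=\mathsf{select}_V(i-\delta,X)$, for a fixed string $X$ and integer $\delta$. Moreover, $a_j$ is the first anchor after $\mathrm{SA}_T[i]$.
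- In an *arithmetic* piece, $\mathrm{SA}_T[i+c]=\mathrm{SA}_T[i]+\Delta$ whenever both indices are in the piece. It is described by $c$, $\Delta$, and its first $c$ entries.

*Shallow contexts.* Let $D=\mathrm{ctx}(p)$ and $d=d(p)$. Write $D=\overline X D'$ with $|X|=d$. Then $D'$ is either the window of an element of $\mathsf S'$ or the context of a shallow anchor. In both cases all occurrences of $D'$ are anchors, say $a_{u+1},\dots,a_v$.

The occurrences of $D$, in lexicographic order, are the positions $a_j-d$ for those $j\in(u..v]$ such that $X$ is a prefix of $V[j]$ and $a_j>d$. Without the last condition, these indices are the answers to consecutive select queries for $X$. The last condition removes at most $\lambda$ of them. Hence the interval of $D$ splits into at most $\lambda+1$ anchored pieces.

*Deep and final contexts.* Each final position and each deep position in $\mathsf S$ forms a piece of length one. There are $O(n^{1/3})$ of them.

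Now let $D$ be the context of a deep position outside $\mathsf S$, and let $\kappa=\mathrm{per}(D)$. Apply Lemma 4.1(2) to $q-1$, where $q$ is any occurrence of $D$. The suffix at $q$ follows the periodic extension of $D$ for exactly $\mathrm{off}(q)+2\tau-1$ symbols. It then continues with a smaller or a larger symbol, and we call its gap *low* or *high* accordingly.

The occurrences of $D$ are thus ordered as follows: those in low gaps by increasing offset, then those in high gaps by decreasing offset. Ties are broken by the suffix at $\mathrm{next}(q)$. This is the ordering of periodic suffixes used in [KK19, KK23].

Within one gap, the offsets of the occurrences of $D$ form an arithmetic progression with difference $\kappa$ that starts in $(E..E+\kappa]$. Let *round* $z$ consist of the offsets in $(E+z\kappa..E+(z+1)\kappa]$. A gap contributes one position to each round until it is exhausted, and the relative order of the gaps is the same in every round. Consecutive rounds with the same low gaps therefore form an arithmetic piece with $\Delta=-\kappa$. For high gaps, $\Delta=+\kappa$.

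If $D$ occurs in $g$ gaps, this gives at most $g$ pieces of $O(g)$ words each. A long gap contains at most $\tau$ such contexts, so these pieces take $O(\tau n^{2/3})$ words in total.

**Components.**

1. The pieces, searchable by Lemma 2.2.
2. A bitvector over $[1..M]$ marking every $b^2$th anchor in text order and every anchor that is not shallow, together with the positions of the marked anchors. This takes $O(M+M\log n/b^2+n^{1/3}\log n)=O(\epsilon N)$ bits.
3. The map from $j$ to the rank of the suffix at $a_j$, for shallow $a_j$. All occurrences of $\mathrm{ctx}(a_j)$ are anchors, so this map is a translation on the interval of each context. Lemma 2.2 applies.

**Queries.** An arithmetic piece gives the answer directly. In an anchored piece, one select query gives $j$, and it remains to find $a_j$. If $j$ is marked, we read it. Otherwise, we obtain the rank of the suffix at $a_j$ and recurse. Each step moves to the next anchor in the text, so there are $O(b^2)$ steps.

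**Construction.**

1. Apply Theorem 2.3, insert $s^*$ into the sorted order of $\mathsf S$, and list the anchors in text order.
2. Collect a representative of every context. For an anchor $a$, the shallow positions $p$ with $p+d(p)=a$ are the $t\le\lambda$ positions just before $a$. Their contexts are determined by $t$, the $\lambda$ symbols before $a$, and the signature of $a$. Using a tiny table, keep one anchor per such triple and take its $t$ positions. Add the final positions. From each long gap, add the leftmost position and those with offsets in $(E..E+\tau]$.
3. Sort this tiny set with LCE queries. This gives a table from signatures to the ranks of contexts.
4. Radix-sort the anchors by the rank of their context, and then by the lexicographic rank of the first element of $\mathsf S'$ at or after the anchor. This is the order of their suffixes, because anchors with equal contexts are either both in $\mathsf S'$ or have equal offsets. Build $V$.
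5. Bucket the indices of $V$ by string. A query $\mathsf{rank}_V$ then takes $O(\sigma^\lambda\log n)$ time by binary search in the buckets. For each shallow context, find $u$ and $v$ by binary search with LCE queries. Then $O(\lambda)$ rank queries give its number of occurrences and its pieces.
6. Compute the arithmetic pieces from the long gaps. Prefix sums of the piece lengths place all pieces in $[1..n]$.

The time is $O(M+n/\tau)$ plus a tiny term. ∎

### 4.3 Reducing Prefix Select to Short Select Queries

**Proposition 4.3.** *Prefix select queries on $n=m\ell$ symbols have a light reduction to short select queries.*

*Proof.* We use only $\ell=\Theta(L)$ and $\sigma^\ell\le2m$. Pad the strings with zeros and cut them into $h=\lceil\ell/\lambda\rceil=O(b)$ segments of length $\lambda$.

Let $o_0$ be the order of indices, and let $o_t$ be obtained by stably sorting $o_{t-1}$ by the $t$th segment. Let $V_t$ list the $t$th segments in the order $o_{t-1}$. Put $V=V_1\cdots V_h$. Then $M\lambda\le m(\ell+\lambda)=(1+O(\epsilon))n$.

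Write a nonempty prefix as $X=X_1\cdots X_{t-1}Y$, with full segments $X_i$ and $1\le|Y|\le\lambda$. The strings with prefix $X_1\cdots X_{t-1}$ form a block of $o_{t-1}$, ordered by index. Let $c(X)$ be the number of entries of $V_t$ before this block that have prefix $Y$.

**Components.** List the values $\mathsf{rank}_W(m,X)$ for all nonempty $X$ with $|X|\le\ell$, sorted by $(|X|,Y,X_{t-1},\dots,X_1)$. Store their prefix sums by Lemma 2.1(2). There are at most $4m$ values with sum $m\ell$, so this takes $O(m\log\ell)=O(\epsilon N)$ bits. The place of $X$ in the list is computable in $O(h)$ time, and $c(X)$ is a difference of two prefix sums. Tiny tables of counts translate select queries on $V_t$ into select queries on $V$.

**Queries.** The empty prefix is trivial, and the stored counts detect the answer $\infty$. Otherwise, the wanted string is at position $\mathsf{select}_{V_t}(c(X)+r,Y)$ of $o_{t-1}$.

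Suppose that it is at position $y$ of $o_i$, where $1\le i<t$. Its position in $o_{i-1}$ is $\mathsf{select}_{V_i}(y-y_0,X_i)$, where $y_0$ counts the entries of $V_i$ smaller than $X_i$. After at most $h$ select queries we reach $o_0$.

**Construction.** The orders come from $h$ counting sorts. The counts come from one scan of $W$, followed by summation over the trie of prefixes. This takes $O(hm)$ time. ∎

### 4.4 Reducing Short Select to Stack Queries

Fix $K=O(b^2)$ and $m'$ with $M\le Km'=O(n/\lambda)$. Fix also a total order $\lhd$ on the strings of length $\lambda$, given by a table. Pad $V$ with copies of $0^\lambda$ and cut it into sequences $V_1,\dots,V_K$ of length $m'$.

We call the elements of $[1..m']$ *items*. Define permutations $\pi_t$ of the items and strings $U_t[i]$ as follows:

- $\pi_1$ is the identity.
- $U_t[i]=V_t[\pi_t(i)]$.
- $\pi_{t+1}(i)$ is the rank of $i$ when the items are sorted by $U_t[i]$ under $\lhd$, with ties broken by $\pi_t(i)$.

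A *stack query* $(t,X,r)$ returns $\pi_t^{-1}(\mathsf{select}_{V_t}(r,X))$. Equivalently, it returns the $r$th item, in the order of $\pi_t$, among those for which $X$ is a prefix of $U_t[i]$.

**Lemma 4.4.** *Short select queries have a light reduction to stack queries. A query for $X$ uses only the prefix $X$ and the empty prefix.*

*Proof.* Counting sorts give all $\pi_t$ and $U_t$. Apply Lemma 2.1(3) to each $\pi_t^{-1}$ with $B=b^2$. This takes $O(Km'(1+\log n/b^2))=O(\epsilon N)$ bits.

A tiny table of counts identifies, in $O(K)$ time, the part $V_t$ containing the answer and the rank within it. A stack query returns an item $i$, and the answer is $(t-1)m'+\pi_t(i)$. A stack query with the empty prefix evaluates $\pi_t^{-1}$, so $O(b^2)$ such queries give $\pi_t(i)$. ∎

### 4.5 Reducing Short Select to Prefix Select Queries

**Proposition 4.5.** *Short select queries have a light reduction to prefix select queries on $(1+O(\epsilon))n$ symbols.*

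*Proof.* Write $\ell(x)=\lfloor\log_\sigma x\rfloor$, and set
$$M_0=\max(M,\lceil n/\lambda\rceil),\qquad K=\lfloor\ell(M_0)/\lambda\rfloor-1,\qquad m'=\lceil M_0/K\rceil.$$
Then $K=\Theta(b)$. Since $K\le\sigma^\lambda$, we have $K\lambda\le\ell(m')<(K+2)\lambda$.

Apply Lemma 4.4 with the lexicographic order as $\lhd$. Let $W[i]=U_1[i]\cdots U_K[i]$, padded with zeros to the required length. The size of $W$ is at most $(M_0/K+1)(K+2)\lambda=(1+O(\epsilon))n$.

For $t\in[1..K]$ and $d\in[0..\lambda]$, consider the list of all items sorted by the first $d$ symbols of $U_t[i]$, and then by $\pi_t(i)$. By induction, $\pi_t$ sorts the items by $(U_{t-1}[i],\dots,U_1[i],i)$. Thus, for each $Z$ of length $(t-1)\lambda+d$, the items for which $W[i]$ has prefix $Z$ form an interval of this list, in increasing order.

**Components.** The lists have total length $O(n)$ and are not stored. The number of intervals is
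$$O(\sigma^{K\lambda})=O(n/\sigma^\lambda)=O(n/\log^6n),$$
because $\lambda\log\sigma=\Omega(\log^{6/7}n)$. Store the nonempty intervals, with their strings $Z$, by Lemma 2.2.

**Queries.** The answer to a stack query $(t,X,r)$ is at position $r+y_0$ of the list for $(t,|X|)$. Here $y_0$ counts the entries of $V_t$ whose first $|X|$ symbols are smaller than $X$, and it comes from a tiny table. Lemma 2.2 gives the string $Z$ and the rank $r'$ within its interval. Return $\mathsf{select}_W(r',Z)$.

**Construction.** Count the prefixes of $W$ up to length $K\lambda$, and enumerate the intervals of each list in order. This takes $O(Km'+K\sigma^{K\lambda})$ time. ∎

### 4.6 Reducing Short Select to Suffix Array Queries

#### 4.6.1 Preliminaries

We state this reduction in the generality needed in Section 5. Let the target alphabet be $[0..\rho)$, where $\rho=\sigma$ or $\rho$ is a constant.

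Fix a block length $\beta$. A string of length at most $\lambda$ is *aligned* if its length is $\lambda$ or a multiple of $\beta$. A *block code* assigns to each aligned $X$ with $|X|<\lambda$ a prefix-free code over $[0..\rho)$ for the next $\min(\beta,\lambda-|X|)$ symbols. For aligned $X$, let $C(X)$ be the concatenation of the codewords of its blocks.

Let $|v|=\lambda$. If $X$ is a prefix of $v$, then $C(X)$ is a prefix of $C(v)$. Otherwise, $C(X)$ and $C(v)$ differ at some position. We require $|C(v)|\log\rho\le3\lambda\log\sigma$ for every $v$. The identity, with $\rho=\sigma$ and $\beta=1$, is such a code.

#### 4.6.2 Problem Reduction

**Proposition 4.6.** *Short select queries with aligned prefixes have a light reduction to suffix array queries on a text $T'$ over $[0..\rho)$ of length*
$$\sum_{j=1}^M|C(V[j])|+O(\epsilon N/\log\rho).$$

*Proof.* Let $\mathrm{stuff}(Z)$ insert a $1$ after every $b$th symbol of $Z$. Define
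$$\mathrm{enc}(X)=\overline{\mathrm{stuff}(C(X))},\qquad \#_t=1\,0^{b+t}\,1.$$
Let $\mathrm{id}(i)$ be the $\lceil\log_\rho n\rceil$-digit base-$\rho$ representation of $i-1$, stuffed and followed by a $1$.

The strings $\mathrm{enc}(v)\,1\,0^{b+1}$ are distinct. None is a prefix of another, since each contains $0^{b+1}$ only at its end. Let $\lhd$ be the order of the strings $v$ induced by their lexicographic order.

Apply Lemma 4.4 with $K=b^2$ and $m'=\lceil M/K\rceil$. Define $T'=B_1\cdots B_{m'}$, where
$$B_i=\mathrm{enc}(U_K[i])\,\#_K\cdots\mathrm{enc}(U_1[i])\,\#_1\,\mathrm{id}(i).$$
Stuffing adds an $\epsilon$ fraction of the length. The markers take $O(Km'b^2)=O(\epsilon n)$ symbols, because $\lambda\ge b^3$. The identifiers take $O(m'\log_\rho n)=O(\epsilon N/\log\rho)$ symbols. This proves the length bound.

Only markers contain more than $b$ consecutive zeros, so $\#_t$ occurs exactly once in each $B_i$. For aligned $X$, this occurrence is preceded by $\mathrm{enc}(X)$ if and only if $X$ is a prefix of $U_t[i]$. Indeed, if it is not, then $\mathrm{enc}(X)$ and $\mathrm{enc}(U_t[i])$ differ at some common distance from their right ends.

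The suffixes following $\#_t$ are ordered by $\pi_t(i)$. For $t=1$, they begin with $\mathrm{id}(i)$. The suffix following $\#_{t+1}$ consists of $\mathrm{enc}(U_t[i])\,\#_t$ and the suffix following $\#_t$. By induction, these suffixes are sorted by $U_t[i]$ under $\lhd$ and then by $\pi_t(i)$, which is the definition of $\pi_{t+1}$.

Let $y(t,X)$ be the number of suffixes of $T'$ smaller than $\mathrm{enc}(X)\,\#_t$. It follows that $\mathrm{SA}_{T'}[y(t,X)+r]$ lies in the block $B_i$ of the answer $i$ to the stack query $(t,X,r)$.

**Components.** Store the tiny table $y$ and the starting positions of the blocks $B_i$. For each multiple of $b\lceil\log_\rho n\rceil$, also store the index of the block containing that position. This takes $O(\epsilon N)$ bits.

**Queries.** Ask one suffix array query. Every $B_i$ has length at least $\log_\rho n$, so scanning $O(b)$ starting positions identifies the block.

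**Construction.** Write $T'$ using lookup tables, in $O(Km')$ time plus a tiny term.

Each pattern $\mathrm{enc}(X)\,\#_t$ has length $O(\epsilon\log_\rho n)$, which is at most $\Lambda:=\lfloor0.02\log_\rho n\rfloor$. Consider the substrings of length $2\Lambda$ starting at every $\Lambda$th position of $T'$, truncated at its end. Count the multiplicity of each distinct one in $O(|T'|/\Lambda)=O(n/L)$ time. Comparing every pattern with the first $\Lambda$ suffixes of every distinct substring gives $y$ in tiny time. ∎

### 4.7 Large Alphabets

**Proposition 4.7.** *If $L<b^5$, both problems have structures of $(1+O(\epsilon))N$ bits with $O(b^6)$ query time, built in $O(n)=O(b^5n/L)$ time and words.*

*Proof.* Here $\log\sigma>\log n/b^5\ge b^2$, so $n=O(\epsilon N)$.

For suffix arrays, we use the function $\Psi$ of [GV05]. Let $\Psi(i)$ be the rank of the suffix at $\mathrm{SA}_T[i]+1$, where the empty suffix has rank $0$. The sequence $(n+1)\,T[\mathrm{SA}_T[i]]+\Psi(i)$ is increasing, so Lemma 2.1(2) stores it in $N+O(n)$ bits. Mark and store the entries of $\mathrm{SA}_T$ divisible by $\lceil bL\rceil$, using $O(n+\epsilon N)$ bits. A query follows $\Psi$ for $O(bL)$ steps, until it reaches a marked rank or rank $0$. The construction uses linear-time suffix sorting [KSB06].

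For prefix select, define the orders $o_t$ as in Proposition 4.3, with segments of length one. List the strings in the order $o_t$, and record for each one $m$ times its $t$th symbol plus its position in $o_{t-1}$. This sequence is increasing and takes $m\log\sigma+O(m)$ bits.

The strings with prefix $X$ form a block of $o_{|X|}$, ordered by index. Prefix sums of the counts, stored as in Proposition 4.3 in $O(n)$ bits, give the endpoints of this block. A query starts at its $r$th entry and follows the stored sequences to $o_0$ in $O(\ell)$ time. The construction consists of $\ell$ counting sorts and the computation of the counts. ∎

### 4.8 Summary

*Proof of Theorem 1.1.* If $L<b^5$, apply Proposition 4.7. Otherwise, Propositions 4.2 and 4.5 reduce suffix array queries to prefix select queries. Propositions 4.3 and 4.6, with the identity code, give the converse.

In both directions, the reduction is light and the target instance has $(1+O(\epsilon))n$ symbols. We run the assumed preprocessing once and store $O(\epsilon N)$ further bits. The four bounds follow. ∎

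## 5 Entropy-Compressed Suffix Arrays

In this section, $b=1/\epsilon$ and $\rho$ are constants, and $(k+1)\log\sigma=o(\log n)$. For large $n$, we thus have $L\ge b^5$ and $k\le\epsilon\lambda$. Constants in $O(\epsilon N)$ may depend on $\rho$, but not on $\epsilon$.

Let $V$ be the sequence from Section 4.2. Let $f_v$ be the number of occurrences of $v$ in $V$, and put $\mathcal H=\sum_v f_v\log(M/f_v)$.

### 5.1 Preliminaries

The first lemma adapts the standard comparison between block entropy and $H_k$; see, e.g., [FV07].

**Lemma 5.1.** *It holds that $\mathcal H\le nH_k(T)+O(\epsilon N)$.*

*Proof.* Define a distribution $P_k$ on strings of length $\lambda$. The first $k$ symbols are uniform. Each later symbol follows the empirical distribution of $T$ given the preceding $k$ symbols, or is uniform if that distribution is undefined. Let $P$ be the average of $P_k$ and the uniform distribution.

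Call an anchor $a$ *regular* if $a>\lambda$ and no anchor lies in $(a-\lambda..a)$. Group the anchors by the first element of $\mathsf S'$ at or after them. Only the leftmost anchor of a group can be irregular, so at most $|\mathsf S'|$ anchors are irregular.

The blocks $T[a-\lambda..a)$ of the regular anchors are disjoint. The sum of $\log(1/P_k)$ over these blocks is therefore at most $nH_k(T)+Mk\log\sigma$. By Gibbs' inequality,
$$\mathcal H\le\sum_j\log\frac1{P(\overline{V[j]})}\le nH_k(T)+Mk\log\sigma+|\mathsf S'|\lambda\log\sigma+M.$$
Each of the last three terms is $O(\epsilon N)$. ∎

Set $\beta=\lceil b\log\rho/\log\sigma\rceil$.

**Lemma 5.2.** *In $O(M)$ time plus a tiny term, one can compute a block code with block length $\beta$ such that $\sum_j|C(V[j])|\log\rho\le\mathcal H+O(\epsilon N)$.*

*Proof.* Put $P(v)=f_v/(2M)+\sigma^{-\lambda}/2$, and let $P(X)$ be the total probability of the extensions of $X$. After an aligned $X$, encode the next block $Z$ with $\lceil\log_\rho(P(X)/P(XZ))\rceil$ symbols. Kraft's inequality guarantees such a prefix-free code. The lengths telescope:
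$$|C(v)|\log\rho\le\log\frac1{P(v)}+\lceil\lambda/\beta\rceil\log\rho\le\min\Big(\log\frac M{f_v},\ \lambda\log\sigma\Big)+1+\epsilon\lambda\log\sigma+\log\rho .$$
This gives both the requirement $|C(v)|\log\rho\le3\lambda\log\sigma$ and the bound on the sum. ∎

### 5.2 Problem Reduction

**Lemma 5.3.** *With $O(\epsilon N)$ extra bits, built in $O(n)$ time and $O(N)$ bits of space, every short select query can be answered in $O(1)$ time and $O(1)$ queries with aligned prefixes.*

*Proof.* If $\beta=1$, all prefixes are aligned. Otherwise, $R:=\sigma^\beta\le\rho^{2b}$ is a constant. Put $B=Rb^2$.

For an unaligned $X$, the sorted list of indices with prefix $X$ is the disjoint union of the lists of its at most $R$ shortest aligned extensions $XZ$.

**Components.** Cut the list of $X$ into groups of $B$ indices. For each full group and each $Z$, count the indices of the group that have prefix $XZ$. Over all $X$, there are at most $RM\lambda/B=M\lambda/b^2$ counts, with sum at most $M\lambda$.

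Arrange the counts by $X$, then by $Z$, then by group, and store their prefix sums by Lemma 2.1(2). This takes $O(n\log b/b^2)=O(\epsilon N)$ bits. A tiny table gives the first count of each pair $(X,Z)$ and the length of each list.

**Queries.** Let $g=\lfloor(r-1)/B\rfloor$. The prefix sums tell us how many elements of each list $XZ$ are among the first $gB$ elements of the list of $X$. Starting from these places, merge the lists for $r-gB\le B$ steps. This uses $O(R+B)=O(1)$ aligned queries.

**Construction.** Scan $V$ once for each prefix length, keeping counters in a tiny table and writing the counts in packed form. This takes $O(M\lambda)=O(n)$ time. ∎

### 5.3 Summary

*Proof of Theorem 1.2.* Compose Proposition 4.2, Lemma 5.3, and Proposition 4.6, using the code of Lemma 5.2. By Lemma 5.1, the resulting text satisfies
$$|T'|\log\rho\le nH_k(T)+O(\epsilon N).$$
The reduction stores $O(\epsilon N)$ bits, makes $O(1)$ queries to $\mathrm{SA}_{T'}$ per query, and is built in $O(n)$ time and $O(N)$ bits. This settles the case where the assumed structure answers suffix array queries.

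Otherwise, apply Propositions 4.2 and 4.5 to $T'$. The word size remains logarithmic in $|T'|$: the $E$ positions before $s^*$ are shallow, so $|T'|\ge M=\Omega(E/\lambda)$. This step multiplies the instance size by $1+O(\epsilon)$ and adds $O(\epsilon N)$ bits. Rescaling $\epsilon$ completes the proof. ∎

*Proof of Corollary 1.3.* Over a fixed alphabet, Theorem 1.1 turns a structure with constant $s\ge1$ for one problem into a structure with constant $s(1+\epsilon)+\epsilon$ for the other. (No $s<1$ is possible, since a prefix select structure determines its input, and a suffix array determines the text given its symbol counts.) As $\epsilon$ is an arbitrary constant, the two infima agree.

Theorem 1.2 with $k=0$ and $H_0(T)\le\log\sigma$ gives the same comparison between any two constant alphabets. For general $k$, it gives $s\cdot nH_k(T)+(s+1)\epsilon N$ bits for every $s>s(Q)$. Choose $s-s(Q)$ and $\epsilon$ small enough in terms of $\delta$. The target instances have at most $n^2$ symbols, so the query time is $O(Q(n))$. ∎

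## References

- [Cla96] D. Clark. *Compact Pat Trees.* PhD thesis, University of Waterloo, 1996.
- [CNO15] F. Claude, G. Navarro, A. Ordóñez. The wavelet matrix: An efficient wavelet tree for large alphabets. *Information Systems* 47, 2015.
- [Eli74] P. Elias. Efficient storage and retrieval by content and address of static files. *J. ACM* 21(2), 1974.
- [FM05] P. Ferragina, G. Manzini. Indexing compressed text. *J. ACM* 52(4), 2005.
- [FV07] P. Ferragina, R. Venturini. A simple storage scheme for strings achieving entropy bounds. *Theoret. Comput. Sci.* 372(1), 2007.
- [GGV03] R. Grossi, A. Gupta, J. S. Vitter. High-order entropy-compressed text indexes. SODA 2003.
- [GL16] A. Grønlund, K. G. Larsen. Towards tight lower bounds for range reporting on the RAM. ICALP 2016.
- [GV05] R. Grossi, J. S. Vitter. Compressed suffix arrays and suffix trees with applications to text indexing and string matching. *SIAM J. Comput.* 35(2), 2005.
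- [Hel80] M. Hellman. A cryptanalytic time-memory trade-off. *IEEE Trans. Inf. Theory* 26(4), 1980.
- [Jac89] G. Jacobson. Space-efficient static trees and graphs. FOCS 1989.
- [KK19] D. Kempa, T. Kociumaka. String synchronizing sets: Sublinear-time BWT construction and optimal LCE data structure. STOC 2019.
- [KK23] D. Kempa, T. Kociumaka. Breaking the $O(n)$-barrier in the construction of compressed suffix arrays and suffix trees. SODA 2023.
- [KK25] D. Kempa, T. Kociumaka. Explaining the inherent tradeoffs for suffix array functionality: Equivalences between string problems and prefix range queries. arXiv:2510.19815, 2025.
- [KK26a] D. Kempa, T. Kociumaka. Cell-probe lower bounds and complexity-preserving reductions for suffix array queries. arXiv:2608.19172, 2026.
- [KK26b] D. Kempa, T. Kociumaka. Constant-time inverse suffix array queries in compact space and sublinear-time construction of suffix array indexes. arXiv:2608.19123, 2026.
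- [KSB06] J. Kärkkäinen, P. Sanders, S. Burkhardt. Linear work suffix array construction. *J. ACM* 53(6), 2006.
- [MM93] U. Manber, E. Myers. Suffix arrays: A new method for on-line string searches. *SIAM J. Comput.* 22(5), 1993.
- [MRRR12] J. I. Munro, R. Raman, V. Raman, S. S. Rao. Succinct representations of permutations and functions. *Theoret. Comput. Sci.* 438, 2012.
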